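\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\F}{\mathbb F}

\title{The P\'alfy--Saxl Problem on Permuting Congruences\\ of Finite Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer a question asked by P\'alfy and Saxl in 1990. If the congruence
lattice of a finite algebra is $M_n$ and three of its atoms pairwise permute,
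then all its congruences permute, and $n-1$ is a prime power. More generally,
we determine the $3$-nets formed by three minimal congruences of an arbitrary
finite algebra: they are the nets of the direct powers of finite simple
Moufang loops, and only elementary abelian groups occur if there is a fourth
non-trivial congruence. Examples show that neither hypothesis of the question
can be dropped.
\end{abstract}

\noindent{\it Mathematics Subject Classification \textnormal{(2020)}}:
Primary 08A30; Secondary 20D40, 20B15, 20N05

\noindent{\it Keywords}: congruence lattice; permuting congruences; $3$-net;
triple factorisation; Moufang loop

\section{Introduction}

Let $M_n$ be the lattice of height two with $n$ atoms. Its classical
representation is as the lattice of subspaces of $\F_q^2$. Here $n=q+1$, and
the corresponding congruences permute. In a congruence permutable variety, an
algebra with congruence lattice $M_n$, $n\geq3$, is necessarily affine
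\cite{Gumm}, and P\'alfy and Pudl\'ak \cite{PP} showed that $n-1$ is also a
prime power when $M_n$ is an interval in the subgroup lattice of a finite
soluble group. Arbitrary finite algebras behave differently: Feit \cite{Feit}
represented $M_7$, and Lucchini \cite{Lucchini} represented $M_{q+2}$ for all
prime powers $q$.

P\'alfy and Saxl \cite{PS} connected these lattices with factorisations of
groups and asked the following question, which we give in the form recorded by
DeMeo \cite{DeMeo}.
\begin{quote}
{\it Let $A$ be a finite algebra with $\Con A\simeq M_n$, where $n\geq4$. If
three non-trivial congruences of $A$ pairwise permute, must any two
congruences of $A$ permute?}
\end{quote}
As far as we know, it has remained open. Three such congruences form a
$3$-net, and one has to show that every further atom is another parallel
class. Keita and Shapiro \cite{KS} have recently obtained a sharp bound for
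the number of parallel classes of a net with a transitive group preserving
each class, but in their setting the permutability of all the partitions is an
assumption.

We prove that the answer is positive, and that the congruences are those of a
vector space (see Theorem~\ref{main}). In particular, $n-1$ is a prime power.
The argument needs only that the three congruences are minimal and form a net.
Under this weaker assumption we show that the net comes from a direct power of
a finite simple Moufang loop, and we describe all maximal congruences (see
Theorem~\ref{structure}). Every such power occurs (see Example~\ref{ex1}),
while Examples~\ref{ex2} and~\ref{ex3} show what fails when the hypotheses of
the question are weakened.

The proof first deals with transitive group actions, where the net is a triple
factorisation (see Theorem~\ref{groups}). This part depends on the
classification of finite simple groups, through published results that are
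stated where they are used. We then restrict a general algebra to a minimal
polynomial image, by the method of P\'alfy and Pudl\'ak \cite{PP} and of Hobby
and McKenzie \cite{HM}, and recover the whole net inside a power of that
image.

\section{Proof of the main result}

All sets, groups and algebras are finite. We write $0$ and $1$ for the least
and the greatest equivalence relation on a set, and call the others
{\it non-trivial}. A {\it net} is a set $X$ of at least two points with three
equivalence relations $\alpha_1,\alpha_2,\alpha_3$ such that
$\alpha_i\cap\alpha_j=0$ and $\alpha_i\circ\alpha_j=1$ for $i\neq j$. The
classes of $\alpha_i$ are the {\it $i$-lines}. Two lines of different types
meet in exactly one point, so all lines have the same size $m$, the
{\it order} of the net, and $|X|=m^2$. Morphisms of nets are required to
preserve each $\alpha_i$. A {\it subnet} is a subset on which the three
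relations induce a net. The image of a non-constant morphism is a subnet.

The {\it net of a loop} $L$ is the set $L\times L$, the lines being given by
$x=\mathrm{const}$, $y=\mathrm{const}$ and $xy=\mathrm{const}$. A subnet
containing $(1,1)$ has the form $L_0\times L_0$ for a subloop $L_0$. Indeed, it
is a Cartesian product, it contains $(x,1)$ if and only if it contains
$(1,x)$, and with $(x,y)$ it contains $(xy,1)$. The finite simple Moufang loops
are the simple groups, including those of prime order, and the Paige loops
$M(q)$ \cite{Liebeck}. In a Moufang loop the set of solutions of $(xy)z=1$ is
invariant under $(x,y,z)\mapsto(y,z,x)$ and
$(x,y,z)\mapsto(y^{-1},x^{-1},z^{-1})$. Hence renumbering the three relations
of its net gives an isomorphic net, and we shall renumber freely.

Let a group $G$ act transitively on a net $X$ by automorphisms. Let $K$ be the
stabiliser of a point, and $H_i$ the stabiliser of the $i$-line through that
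point. Then
\begin{equation}\label{triple}
 H_iH_j=G\quad\text{and}\quad H_i\cap H_j=K\qquad(i\neq j),
\end{equation}
and $|G:H_i|=|H_i:K|=m$. Conversely, proper subgroups satisfying
\eqref{triple} define the {\it coset net} on $G/K$, whose $i$-lines correspond
to the left cosets of $H_i$. The $G$-invariant equivalence relations on $X$
correspond to the subgroups between $K$ and $G$.

We begin with two lemmas of a familiar kind.

\begin{lem}\label{invariant}
Let $S=T_1\times\dots\times T_l$ be a direct power of a non-abelian simple
group $T$, and let $K$ act on $S$ by automorphisms, permuting the factors
transitively. Let $B$ be maximal among the proper $K$-invariant subgroups of
$S$. Then one of the following holds.
\begin{itemize}
\item[\rm(i)] $B$ is the direct product of the subgroups $B\cap T_j$, and
these have the same order.
\item[\rm(ii)] The factors are partitioned into sets of the same size
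$r\geq2$, and $B$ is a direct product of full diagonal subgroups, one for each
set. In particular, $|B|=|T|^{l/r}$.
\end{itemize}
\end{lem}

\begin{proof}
The product of the projections of $B$ is $K$-invariant and contains $B$. If it
equals $B$, we have (i). Otherwise it equals $S$, and by Scott's lemma
\cite[p.~328]{Scott} $B$ is a direct product of full diagonal subgroups with
disjoint supports. The supports are permuted transitively by $K$, which gives
(ii).
\end{proof}

\begin{lem}\label{primepower}
Let $p$ be a prime, and let $T\leq\GL_a(p)$ be a non-abelian simple group with
a subgroup of index $p^a$. Then $p^a=8$ and $T=\GL_3(2)$.
\end{lem}

\begin{proof}
Clearly $a\geq2$. By Guralnick's theorem \cite[Theorem~1]{Guralnick}, either
$T\simeq A_{p^a}$, or $T\simeq\PSU_4(2)$ and $p^a=27$, or $T\simeq\PSL_e(r)$
with $e$ prime and $p^a=(r^e-1)/(r-1)$. In the first case $k=p^a\geq8$ and
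$|\GL_a(p)|<k^a<k!/2$, which is impossible. The second case is impossible
because $5$ does not divide $|\GL_3(3)|$.

In the third case $T$ has an element of order $p^a/\gcd(e,r-1)$. An element of
order $p^b$ exists in $\GL_a(p)$ only if $p^{b-1}<a$. Hence $e$ divides $r-1$,
so $e=p$ and $p^{a-2}<a$. If $p$ were odd, then $r\equiv1\pmod p$ would give
$(r^p-1)/(r-1)\equiv p\pmod{p^2}$, against $a\geq2$. Thus $p=2$, $a\leq3$ and
$r=2^a-1$. Since $T$ is simple, $r=7$ and $|T|=|\GL_3(2)|$.
\end{proof}

The next result is \cite[Lemma~5.2(i),(iii)]{BPS}, which rests on \cite{BP}.
For even $q$ we read $\Omega_7(q)$ as $\Sp_6(q)$.

\begin{lem}[Baddeley--Praeger--Schneider]\label{bps}
Let $T=RR'$ be a simple group, where $R$ and $R'$ are proper subgroups of the
same order. Then $R$ and $R'$ are isomorphic maximal subgroups, $R\cap R'$ is
self-normalising in $T$, and $(T,R)$ is one of
\[
 (A_6,A_5),\quad(\mathrm M_{12},\mathrm M_{11}),\quad
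 (\Sp_4(q),\Sp_2(q^2).2)\ \text{with $q\geq4$ even},\quad
 (\PO_8^+(q),\Omega_7(q)).
\]
\end{lem}

With a third factor, only the well-known configuration coming from triality
survives.

\begin{lem}\label{simple}
Let $T$ be a non-abelian simple group with proper subgroups $R_1,R_2,R_3$ such
that $R_iR_j=T$ and $R_i\cap R_j=B$ for $i\neq j$. Then $B\neq1$, the $R_i$
are the only maximal subgroups of $T$ containing $B$, and the coset net on
$T/B$ is isomorphic to the net of a Paige loop.
\end{lem}

\begin{proof}
The $R_i$ have the same order, so Lemma~\ref{bps} applies. They are pairwise
non-conjugate, since no group is the product of two conjugate proper
subgroups. In the first three cases of Lemma~\ref{bps} there are only two
classes of maximal subgroups of the given type (see \cite{Atlas} and
\cite[Table~8.14]{BHR}). Hence $T=\PO_8^+(q)$, with $q=p^f$ and $p$ prime, and
\[
 |B|=|\Omega_7(q)|^2/|T|=q^6(q^2-1)(q^6-1).
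\]

We use Kleidman's list of the maximal subgroups of $T$ (see \cite{Kleidman} or
\cite[Table~8.50]{BHR}). Let $\mathcal F$ be the set of stabilisers of
non-singular $1$-spaces of the natural module, and let $\tau$ be a triality
automorphism. The maximal subgroups isomorphic to $\Omega_7(q)$ form the three
families $\mathcal F$, $\mathcal F^\tau$, $\mathcal F^{\tau^2}$, each
consisting of $\gcd(2,q-1)$ conjugacy classes.

We claim that no other maximal subgroup contains $B$. Suppose first that
$q>2$. By Zsigmondy's theorem there are primes $r$ and $s$ such that $p$ has
order $6f$ modulo $r$ and $q$ has order $3$ modulo $s$. They are distinct and
congruent to $1$ modulo $3$, and $3rs$ divides $|B|$. In Kleidman's list, the
other subgroups of order divisible by $r$ are among the following:
\begin{itemize}
\item the subgroups of type $\mathrm O_2^-(q)\times\mathrm O_6^-(q)$, their
images under triality, and $\PSU_3(q).3$, whose orders are prime to $s$;
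\item the extensions of a $2$-group by $A_8$ or $S_8$, and the groups
$\Omega_8^+(2)$ and $A_{10}$, whose orders have only one prime divisor
congruent to $1$ modulo $3$;
\item the group $\mathrm{Sz}(8)$, whose order is prime to $3$.
\end{itemize}
None of them contains $B$. If $q=2$, then $|B|=2^6\cdot3^3\cdot7$, and the only
maximal subgroups of order divisible by $3^3\cdot7$ are $\Sp_6(2)$ and $A_9$
\cite{Atlas}. As $A_9$ has no subgroup of index $15$, the claim is proved.

Next, no subgroup of order $|B|$ stabilises a $2$-space $W$ of the natural
module. If $W$ is non-degenerate, its stabiliser has order dividing
$|\mathrm O_2^\varepsilon(q)\times\mathrm O_6^\varepsilon(q)|$ for a sign
$\varepsilon$. This number is not divisible by $rs$ when $q>2$, nor by
$3^3\cdot7$ when $q=2$. If $Z=W\cap W^\perp\neq0$, the stabiliser preserves
the chain $0<Z\leq W<Z^\perp<\F_q^8$, whose factors have dimension at most
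$5$, so for $q>2$ its order is prime to $r$. For $q=2$ the bilinear form is
alternating, so $Z=W$, and the order is prime to $7$ because $|\GL_2(2)|$ and
$|\Sp_4(2)|$ are.

Applying this to $B$ and to its images under $\tau$ and $\tau^2$, we see that
$B$ lies in at most one member of each family. Thus the $R_i$ are its only
maximal overgroups, and we may number them so that $R_1\in\mathcal F$ and
$R_2\in\mathcal F^\tau$. The pair $(R_1,R_2)$ determines $B$ and $R_3$.

This pair is unique up to automorphisms of $T$. For odd $q$, the four-group of
outer diagonal automorphisms preserves each family and interchanges the two
classes in $\mathcal F$. Its involutions are permuted cyclically by $\tau$, so
its kernels on the classes in $\mathcal F$ and in $\mathcal F^\tau$ are
different. It is therefore transitive on the four possible pairs of classes.
For even $q$ there is only one such pair. Moreover, $R_1$ is transitive on the
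conjugates of $R_2$, because $T=R_1R_2$. Hence the coset net is determined by
$q$, up to renumbering.

Finally, $T$ acts on the net of $M(q)$ with point stabiliser $G_2(q)$
\cite[Section~2]{NV}. Since $|T:G_2(q)|=|M(q)|^2$, this action is transitive.
So the net of $M(q)$ is a coset net of the kind considered, and the result
follows from uniqueness.
\end{proof}

We can now treat group actions. For a vector space $V$ over a field $F$, put
\[
 V_\infty=0\times V,\qquad V_c=\{(v,cv):v\in V\}\quad(c\in F).
\]
The lines of the net of $(V,+)$ are the cosets of $V_\infty$, $V_0$ and
$V_{-1}$. Case~2 of the following proof concerns transitive subgroups of a
holomorph; Byott \cite{Byott} reaches the exceptional group $\GL_3(2)$ in a
closely related situation, also by Clifford theory and Guralnick's theorem.

\begin{theo}\label{groups}
Let $G$ be a transitive group of automorphisms of a net $X$, and suppose that
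each $\alpha_i$ is minimal among the non-zero $G$-invariant equivalence
relations. Then $X$ is isomorphic to the net of a direct power of a simple
Moufang loop. Moreover, one of the following holds.
\begin{itemize}
\item[\rm(i)] The $\alpha_i$ are the only non-trivial $G$-invariant
equivalence relations.
\item[\rm(ii)] $X$ is the net of a vector space $V$ over a field $F$, each
element of $G$ has the form $(x,y)\mapsto(\varphi x+a,\varphi y+b)$ with
$\varphi$ an $F$-linear map, and the non-trivial $G$-invariant equivalence
relations are the coset partitions of the subspaces $V_c$,
$c\in F\cup\{\infty\}$.
\end{itemize}
\end{theo}

\begin{proof}
Let $K$ and $H_i$ be as in \eqref{triple}. By hypothesis $K$ is maximal in each
$H_i$, and by Dedekind's law each $H_i$ is then maximal in $G$. So a subgroup
$Y\neq H_i$ with $K<Y<G$ satisfies $Y\cap H_i=K$. We shall often use that
\begin{equation}\label{faithful}
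 \text{a normal subgroup of $H_i$ contained in $K$ is trivial.}
\end{equation}
Indeed, such a subgroup fixes an $i$-line pointwise, hence fixes all lines of
the other two types, and hence fixes all points.

Suppose first that $G$ has an intransitive minimal normal subgroup $N$. Then
$K<NK<G$, and after renumbering $NK\cap H_2=NK\cap H_3=K$. By
\eqref{faithful}, $N\cap H_2=N\cap H_3=1$. Therefore
\[
 G=N\rtimes H_2=N\rtimes H_3,\qquad |N|=m.
\]
This situation is divided into the first two cases below.

\medskip\noindent{\it Case 1: $G$ has a minimal normal subgroup $C\neq N$.}
Choose $j\in\{2,3\}$ with $C\not\leq H_j$. On the set of $j$-lines, $C$ is
faithful and transitive, and it centralises the transitive group $N$. So it is
regular there: $|C|=m$ and $C\cap H_j=1$. Put $M=N\times C$ and
$M_i=M\cap H_i$. Then $M_j$ is a normal subgroup of $H_j$ of order $m$, so
$M_jK=H_j$ by \eqref{faithful}, and $MK=G$. Since $|M|=m^2$, the group $M$ is
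regular on $X$. Identify $X$ with $M$. The $G$-invariant equivalence relations
are the left coset partitions of the $K$-invariant subgroups of $M$, and the
$M_i$ are minimal among the non-identity $K$-invariant subgroups.

Since $M_j$ complements both $N$ and $C$, the three groups are
$K$-isomorphic. Thus $N$ and $C$ have no proper non-identity $K$-invariant
subgroups. It follows that the $K$-invariant subgroups of $M$ are $1$, $N$,
$C$, $M$ and the graphs of the $K$-isomorphisms $N\to C$. If there is only one
such isomorphism, then (i) holds. In this case the lines are the cosets of the
two factors and of the diagonal in $N\times N$, so $X$ is the net of $N$, which
is a direct power of a simple group.

Otherwise $N$ has a non-identity automorphism commuting with $K$. Its fixed
points form a proper $K$-invariant subgroup, so it is fixed-point-free. A
group with a fixed-point-free automorphism is soluble \cite{Rowley}, so $N$
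and $M$ are elementary abelian. Now $M=M_1\oplus M_2$, and $M_3$ is the graph
of an isomorphism between these irreducible $K$-modules. We may therefore
write $M=V\times V$, with $V$ irreducible, $M_1=V_\infty$, $M_2=V_0$ and
$M_3=V_{-1}$. Then (ii) holds for the field $F=\operatorname{End}_K(V)$.

\medskip\noindent{\it Case 2: $N$ is the only minimal normal subgroup of $G$.}
Put $H=H_2$. If $N\simeq T^l$ with $T$ non-abelian simple, then $C_G(N)=1$ and
$H\simeq G/N$ embeds in $\Out(T)\wr S_l$. Hence $m=|T|^l$ divides
$|\Out(T)|^l\,l!$. As $|\Out(T)|<|T|$ (see \cite{Atlas}), some prime $p$ occurs
to a higher power in $|T|$ than in $|\Out(T)|$. Then $p^l$ divides $l!$, which
is false. So $N$ is an elementary abelian $p$-group, and we write it
additively. The subgroup $C_H(N)$ is normal in $G$ and does not contain $N$,
so it is trivial. Thus $N$ is a faithful irreducible $\F_pH$-module.

The complements of $N$ containing $K$ are the subgroups $\{c(h)h:h\in H\}$,
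where $c\colon H\to N$ vanishes on $K$ and satisfies
$c(gh)=c(g)+g\cdot c(h)$. The zero map gives $H$, while $H_3$ gives a non-zero
map. We claim that there is no other. Let $c\neq0$. Its zeros form a proper
subgroup of $H$ containing $K$, hence equal to $K$. So $c$ induces an
injection $H/K\to N$, which is bijective because both sets have size $m$. It
is $K$-equivariant, since $c(kh)=k\cdot c(h)$ for $k\in K$.

Let $S$ be a minimal normal subgroup of $H$. Then $C_N(S)=0$, so $S$ is not a
$p$-group. By \eqref{faithful}, $H=SK$, so $|S:S\cap K|=m$ is a power of $p$.
Hence $S=T_1\times\dots\times T_l$ is non-abelian. Apply Lemma~\ref{invariant}
to $S\cap K$. Since $|T_1|$ is not a prime power, we get
\[
 S\cap K=R_1\times\dots\times R_l,\qquad |T_j:R_j|=p^a,\qquad m=p^{al}.
\]
Let $N_j$ be the subgroup generated by $c(T_j)$. It is $T_j$-invariant, and
$|N_j|\geq p^a$. If $i\neq j$, $r\in R_i$ and $t\in T_j$, then
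$r\cdot c(t)=c(rt)=c(tr)=c(t)$. So $R_i$ centralises $N_j$.

In fact $T_i$ centralises $N_j$. A Sylow $p$-subgroup $P$ of $T_i$ is
transitive on $T_i/R_i$, so the permutation module $\F_p[T_i/R_i]$ is cyclic
over the local ring $\F_pP$. Its only maximal $T_i$-submodule is therefore the
augmentation submodule. The $T_i$-module generated by a vector of $N_j$ is a
quotient of this permutation module, and it is semisimple by Clifford's
theorem. Hence $T_i$ acts trivially on it.

The intersection of $N_j$ with the sum of the other $N_i$ now lies in
$C_N(S)=0$. Comparing orders, we obtain $N=N_1\oplus\dots\oplus N_l$ with
$N_j=c(T_j)$ of order $p^a$. Moreover $C_{N_j}(T_j)=0$, so
$N_j=\bigcap_{i\neq j}C_N(T_i)$ does not depend on $c$, and $T_j$ embeds in
$\GL_a(p)$. By Lemma~\ref{primepower}, $N_j\simeq\F_2^3$, $T_j=\GL_3(2)$ and
$|R_j|=21$. Each non-zero vector of $N_j$ has a stabiliser of order $3$ in
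$R_j$, which fixes no other non-zero vector. So there is only one
$R_j$-equivariant bijection $T_j/R_j\to N_j$ sending $R_j$ to $0$. This
determines $c$ on each $T_j$, and hence on $H=SK$. The claim is proved.

Let $K<Y<G$. If $Y\not\leq NK$, then $NY=G$, because $NK$ is maximal in $G$.
Then $Y\cap N$ is normal in $G$, so $Y$ complements $N$, and $Y$ is $H_2$ or
$H_3$. In particular $H_1\leq NK$, so $H_1=NK$. Since $K$ is maximal in $H_1$,
statement (i) follows. Finally, if $c$ is the map belonging to $H_3$, the
three lines through the point $vhK$, with $v\in N$ and $h\in H$, are determined
by $-c(h)$, by $v$ and by $v-c(h)$. Hence $X$ is the net of $N$.

\medskip\noindent{\it Case 3: every minimal normal subgroup of $G$ is
transitive.}
Let $N$ be one of them, and put $N_i=N\cap H_i$ and $D=N\cap K$. Then
$N=N_iN_j$ and $N_i\cap N_j=D$ for $i\neq j$, and $|N_i|^2=|N||D|$. The
subgroups between $K$ and $G$ correspond to the $K$-invariant subgroups
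between $D$ and $N$. If $N$ were abelian, $N_1$ would be normal in $NH_1=G$.
So $N=T_1\times\dots\times T_l$ is a power of a non-abelian simple group $T$,
and Lemma~\ref{invariant} applies to each $N_i$.

Suppose that one of them, say $N_1$, is of type (ii) in that lemma. From
$|N_1|^2=|N||D|$ we get $r=2$, $D=1$ and $|N_2|=|T|^{l/2}$. Assume that $N_2$
is of type (i). Project the equality $N=N_1N_2$ onto two factors, say
$T_1\times T_2$, which $N_1$ links by an isomorphism $\varphi$. This gives
$T_2=\varphi(N_2\cap T_1)(N_2\cap T_2)$. Both factors have order $|T|^{1/2}$,
so they intersect trivially, against Lemma~\ref{bps}. Thus $N_2$ is also of
type (ii), with $r=2$. The two pairings of the factors together form disjoint
cycles, a common pair counting as a cycle of length two. Composing the linking
isomorphisms around one cycle gives an automorphism of a simple factor. Each
of its fixed points extends to an element of $N_1\cap N_2=1$. So this
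automorphism is fixed-point-free, against \cite{Rowley}.

Hence all the $N_i$ are of type (i). For each $j$, the subgroups $N_i\cap T_j$
satisfy the hypothesis of Lemma~\ref{simple}, with $B=D\cap T_j$. The net $X$
is the product of the resulting coset nets, so it is the net of $M(q)^l$ for
some $q$. Let $E$ be $K$-invariant with $D<E<N$. If $E$ projected onto $T_1$,
then $E\cap T_1$ would be a normal subgroup of $T_1$ containing
$D\cap T_1\neq1$, and we would get $E=N$. By Lemma~\ref{simple}, the
projection therefore lies in $N_i\cap T_1$ for some $i$. Conjugating by $K$
gives $E\leq N_i$, and so $E=N_i$ because $K$ is maximal in $H_i$. Thus
statement (i) of the theorem holds.
\end{proof}

We pass to an arbitrary algebra $A$. Let $\mathcal P$ be its monoid of unary
polynomial maps. Recall that the congruences of $A$ are the
$\mathcal P$-invariant equivalence relations, and that the congruence
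generated by a set of pairs is the equivalence relation generated by their
images under $\mathcal P$. The construction in the next lemma comes from
\cite{PP} and \cite[Chapter~2]{HM}; in our situation it has a short direct
proof.

\begin{lem}\label{local}
Let $\alpha_1,\alpha_2,\alpha_3$ be distinct minimal congruences of $A$ with
$\alpha_i\circ\alpha_j=1$ for $i\neq j$. Let $U$ have least size among the
images of the non-constant maps in $\mathcal P$, and put
$G=\{g|_U:g\in\mathcal P,\ g(U)=U\}$. Fix $a\in A$ and $o\in U$, and let
$\mathcal Q=\{f\in\mathcal P:f(A)=U,\ f(a)=o\}$.
\begin{itemize}
\item[\rm(a)] Each $\alpha_i$ is a maximal congruence.
\item[\rm(b)] $U$ is a subnet of $A$, and $G$ satisfies the hypotheses of
Theorem~{\rm\ref{groups}} on $U$.
\item[\rm(c)] For each $G$-invariant equivalence relation $\theta$ on $U$,
\[
 \widehat\theta=\{(x,y):(f(x),f(y))\in\theta\text{ for all }f\in\mathcal Q\}
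\]
is a congruence of $A$ whose restriction to $U$ is $\theta$. It contains every
congruence with this restriction, and $\widehat0=0$.
\end{itemize}
\end{lem}

\begin{proof}
The $\alpha_i$ form a net on $A$, and the elements of $\mathcal P$ are
endomorphisms of it. In particular, $U$ is a subnet. A congruence properly
containing $\alpha_i$ has a class containing two $i$-lines. It therefore meets
$\alpha_j$ non-trivially for $j\neq i$, so it contains $\alpha_j$ and equals
$1$. This proves (a).

If $f\in\mathcal P$ is constant on the classes of a congruence $\delta\neq0$,
then $f$ is constant. Indeed, $\delta\vee\alpha_j=1$ for at least two values
of $j$, and for these $f(A)$ lies in a single $j$-line.

By the choice of $U$, each element of $\mathcal P$ is constant or injective on
$U$. Write $U=f(A)$ and take distinct $u,v\in U$. By the previous paragraph,
applied to the congruence generated by $(u,v)$, there is $g\in\mathcal P$ with
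$fg(u)\neq fg(v)$. Then $fg$ permutes $U$, so some power $e$ of $fg$ satisfies
$e(A)=U$ and $e|_U=\mathrm{id}$. For a $G$-invariant equivalence relation
$\theta$, put
\[
 \theta^*=\{(x,y):(eg(x),eg(y))\in\theta\text{ for all }g\in\mathcal P\}.
\]
This is a congruence, and it contains every congruence restricting to
$\theta$. Its own restriction is $\theta$, because each $eg|_U$ is constant or
lies in $G$. Since $e$ is constant on the classes of $0^*$, we have $0^*=0$.
If $0\neq\theta\leq\alpha_i|_U$, then $\theta^*\cap\alpha_i\neq0$, whence
$\alpha_i\leq\theta^*$ and $\theta=\alpha_i|_U$. So the $\alpha_i|_U$ are
minimal.

We show that $G$ is transitive on $U$. It is transitive on the $i$-lines of
$U$, for otherwise we could keep one orbit of lines and split the others into
points, against minimality. Let $\omega$ be the partition of $U$ into orbits.
If $\omega\cap\alpha_i|_U\neq0$ for some $i$, then $\alpha_i|_U\leq\omega$ and
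$G$ is transitive. Otherwise every orbit meets every line exactly once, so
there are $m$ orbits of size $m$, where $m$ is the order of $U$. Restrict
$\alpha_1$ to the union of two orbits, and split the rest of $U$ into points.
Minimality forces $m=2$. But any two points of a net of order $2$ lie on a
common line, a contradiction. This proves (b).

Finally, each non-constant map $eg$ has image $U$, so composing it with a
suitable element of $G$ gives a member of $\mathcal Q$. Also $f=ef$ for
$f\in\mathcal Q$. Hence $\widehat\theta=\theta^*$, and (c) follows.
\end{proof}

\begin{theo}\label{structure}
Let $A$ be a finite algebra, and let $\alpha_1,\alpha_2,\alpha_3$ be distinct
minimal congruences with $\alpha_i\circ\alpha_j=1$ for $i\neq j$. Then they
form the net of a direct power of a finite simple Moufang loop.

If $A$ has a fourth non-trivial congruence, then this is the net $W\times W$
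of a vector space $W$ over a finite field $F$, and the maximal congruences of
$A$ are exactly the coset partitions of the subspaces $W_c$,
$c\in F\cup\{\infty\}$.
\end{theo}

\begin{proof}
We keep the notation of Lemma~\ref{local}. By Theorem~\ref{groups}, $U$ is the
net of $L^l$ for a simple Moufang loop $L$, and we choose $o=(1,1)$. Consider
\[
 \iota\colon A\to U^{\mathcal Q},\qquad
 x\mapsto(f(x))_{f\in\mathcal Q}.
\]
It is injective, because $\widehat0=0$. The preimage under $\iota$ of the
$i$-th relation of $U^{\mathcal Q}$ is $\widehat{\alpha_i|_U}$. This is a
proper congruence containing $\alpha_i$, so it equals $\alpha_i$. Thus $\iota$
is an isomorphism onto a subnet of the net of $(L^l)^{\mathcal Q}$. The subnet
contains $\iota(a)=(1,1)$, so it is $L_0\times L_0$ for a subloop $L_0$. Every
$f\in\mathcal Q$ maps onto $U$, so $L_0$ is a subdirect power of $L$. Since
loops have permuting congruences, a finite subdirect power of a simple loop is
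isomorphic to a direct power of it \cite[Chapter~IV, \S10]{BS}. This proves
the first assertion.

Suppose that $A$ has a fourth non-trivial congruence. As the $\alpha_i$ are
both minimal and maximal, it meets each of them in $0$. Its restriction to $U$
is non-zero by Lemma~\ref{local}(c), so Theorem~\ref{groups}(ii) holds for
$U$. Using $U=V\times V$ and $o=(0,0)$ in the previous paragraph, we identify
$A$ with $W\times W$, where $W$ is an additive subgroup of $V^{\mathcal Q}$.

We claim that $W$ is an $F$-subspace. Let $g\in\mathcal P$. For each
$f\in\mathcal Q$ the map $fg|_U$ is constant or lies in $G$. Hence
\[
 \iota g(x,y)=(\psi_gx+a_g,\ \psi_gy+b_g)\qquad\text{for }(x,y)\in U,
\]
where $\psi_g\colon V\to V^{\mathcal Q}$ is $F$-linear. Taking differences
shows that $\psi_g(V)\leq W$. So $W'=\sum_g\psi_g(V)$ is an $F$-subspace
contained in $W$. The congruence generated by $U\times U$ contains $\alpha_1$
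and $\alpha_2$, so it is $1$. Any two points of $A$ are therefore joined by a
chain of pairs $(g(u),g(v))$ with $g\in\mathcal P$ and $u,v\in U$. Their
difference lies in $W'\times W'$, and so $W=W'$.

Let $\theta_c$ be the coset partition of $V_c$ in $U$. By its definition,
$\widehat{\theta_c}$ is the coset partition of $W_c$ in $W\times W$. These
congruences are proper and pairwise incomparable. If $\delta$ is any
non-trivial congruence of $A$, then $\delta|_U$ is neither $0$ nor $U\times U$.
So $\delta|_U=\theta_c$ for some $c$, and $\delta\leq\widehat{\theta_c}$.
Hence the $\widehat{\theta_c}$ are exactly the maximal congruences.
\end{proof}

This answers the question of P\'alfy and Saxl.

\begin{theo}\label{main}
Let $A$ be a finite algebra with $\Con A\simeq M_n$, where $n\geq4$, and
suppose that three non-trivial congruences of $A$ pairwise permute. Then any
two congruences of $A$ permute, and $q=n-1$ is a prime power. Moreover, $A$
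can be identified with $W\times W$, for a vector space $W$ over $\F_q$, so that
its non-trivial congruences are the coset partitions of the subspaces $W_c$,
$c\in\F_q\cup\{\infty\}$.
\end{theo}

\begin{proof}
Every non-trivial congruence of $A$ is both minimal and maximal. The three
given ones satisfy $\alpha_i\circ\alpha_j=\alpha_i\vee\alpha_j=1$, and there
is a fourth. By Theorem~\ref{structure}, the non-trivial congruences are the
$|F|+1$ coset partitions of the subspaces $W_c$. Coset partitions of subgroups
of an abelian group permute.
\end{proof}

\begin{rem}
In the situation of Theorem~\ref{main}, every operation of $A$ is affine over
the group $W\times W$. Indeed, a $k$-ary operation preserving the net has the
form $(x,y)\mapsto(f_1(x),f_2(y))$, where $x,y\in W^k$ and $f_1(x)+f_2(y)$
depends only on $x+y$. So $f_1-f_1(0)$ and $f_2-f_2(0)$ are one and the same
additive map.
\end{rem}

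The following standard actions show that no loop can be removed from
Theorem~\ref{structure}. We regard a $G$-set as an algebra whose operations
are the elements of $G$.

\begin{ex}\label{ex1}
Let $N$ be a direct power of a simple group. The maps
$(x,y)\mapsto(a\varphi(x),\varphi(y)b)$, with $a,b\in N$ and
$\varphi\in\Aut(N)$, form a transitive group of automorphisms of the net of
$N$. The stabiliser of a line acts on it as the holomorph of $N$, which is
primitive because $N$ is characteristically simple. Similarly,
$\PO_8^+(q)\wr S_l$ is transitive on the net of $M(q)^l$. The stabiliser
$\Omega_7(q)\wr S_l$ of a line is primitive on it, because $G_2(q)$ is a
maximal subgroup of $\Omega_7(q)$ \cite{BHR}. In both cases the three
relations of the net are minimal congruences.
\end{ex}

In Theorem~\ref{main} it is not enough that two atoms permute, or even that
one atom permutes with all the others.

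\begin{ex}\label{ex2}
Let $p$ be an odd prime, and let the dihedral group of order $2p$ act
regularly on itself. The congruence lattice is the subgroup lattice, which is
$M_{p+1}$. The subgroup of order $p$ permutes with every subgroup, but no two
distinct subgroups of order $2$ permute.
\end{ex}

Our last example shows that the assumption $\Con A\simeq M_n$ is also needed:
under the hypotheses of Theorem~\ref{structure}, a congruence that is not
maximal may fail to permute with the $\alpha_i$.

\begin{ex}\label{ex3}
Let $W=\F_3^2$, and let $A=W\times W$ have as operations all the maps
\[
 (x,y)\mapsto(\varphi x+a,\ \varphi y+b),
\]
where $\varphi\colon W\to W$ is linear of rank $1$ and $b-a\in\varphi(W)$. The
three relations $\alpha_i$ of the net of $W$ are congruences. Each line meets
the diagonal $\Delta=\{(w,w):w\in W\}$ in one point.

Take distinct points $u,v$ on an $i$-line. Take also any point
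$z\notin\Delta$, and let $z_0$ be the point of $\Delta$ on the $i$-line through
$z$. Choose $\varphi$ of rank $1$ such that $\varphi\times\varphi$ sends $v-u$
to $z-z_0$, and choose $a,b$ so that $u$ is sent to $z_0$. Then
$b-a\in\varphi(W)$, so we have an operation sending $(u,v)$ to $(z_0,z)$. It
follows that $(u,v)$ generates $\alpha_i$. Thus each $\alpha_i$ is minimal.

Let $\delta$ be the equivalence relation whose classes are $\Delta$ and the
sets
\[
 \{(x+w,y+w):w\in\langle y-x\rangle\}\qquad(x\neq y).
\]
An operation sends two $\delta$-related points to points $(x,y)$ and
$(x+w,y+w)$ such that $w$ and $y-x$ lie in the $1$-space $\varphi(W)$. These
points are again $\delta$-related, so $\delta$ is a congruence. Since
$\alpha_1$ is maximal, $\delta\vee\alpha_1=1$. However, a class of $\delta$ of
size $3$ cannot meet all nine $1$-lines. Hence $\delta\circ\alpha_1\neq1$, and
$\delta$ does not permute with $\alpha_1$.
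\end{ex}

\end{document}
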